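\documentclass[twoside,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sub{\subseteq}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\t{{\mathfrak t}}
\def\z{{\mathfrak z}}
\def\gl{{\mathfrak{gl}}}
\def\sl{{\mathfrak{sl}}}
\def\so{{\mathfrak{so}}}
\def\sp{{\mathfrak{sp}}}
\def\C{{\mathbb C}}
\def\O{{\mathbb O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cVA{{\mathcal{VA}}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Mat{\operatorname{Mat}}
\def\Spec{\operatorname{Spec}}

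\title{A direct proof that Losev--Premet ideals in classical types are induced from rigid orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of classical type. Goodwin, Topley and Westaway proved that each primitive ideal of $U(\g)$ arising from a one-dimensional representation of a finite $W$-algebra is parabolically induced from an ideal of the same kind attached to a rigid nilpotent orbit. Their proof depends on Topley's description of the components of the variety of such representations. We give a proof that is independent of this description and consists mainly of row and column operations on one polynomial matrix. It also shows that all of the components are affine spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex connected reductive group with Lie algebra $\g$. Parabolic induction takes completely prime primitive ideals of a Levi subalgebra to completely prime primitive ideals of $U(\g)$, by a theorem of Conze \cite{Co}. It is therefore natural to ask which of these ideals are induced. For $\g=\sl_N$, M{\oe}glin \cite{Moe} showed that they all come from one-dimensional representations of parabolic subalgebras. In other types the question is much harder.

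A more tractable class of ideals is supplied by Premet's finite $W$-algebras \cite{PrST}. Let $e\in\g$ be nilpotent, and let $\cE(\g,e)$ be the variety of one-dimensional representations of the finite $W$-algebra $U(\g,e)$. Each point of $\cE(\g,e)$ determines a completely prime primitive ideal of $U(\g)$, whose associated variety is the closure of the orbit of $e$. As in \cite{GTW}, we call these {\em Losev--Premet ideals}. The purpose of this paper is to give a simpler proof of the following result of Goodwin, Topley and Westaway \cite[Theorem~1.1]{GTW}.

\begin{theorem}\label{T:main}
Suppose that $G$ is simple of classical type, and let $I$ be a Losev--Premet ideal of $U(\g)$ with associated variety $\overline\O$. Then $I=\Ind_\p^\g(I_0)$, where $\p$ is a parabolic subalgebra with Levi factor $\g_0$, and $I_0$ is a Losev--Premet ideal of $U(\g_0)$ whose associated variety is the closure of a rigid nilpotent orbit $\O_0\sub\g_0$ with $\Ind_{\g_0}^\g(\O_0)=\O$.
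\end{theorem}

Premet and Topley \cite[Theorem~5]{PT} had treated the multiplicity-free ideals. The restriction to classical types is necessary, by calculations of Brown and Goodwin \cite{BG}. Partial analogues in positive characteristic have since been obtained in \cite{GTW2}.

The proof in \cite{GTW} counts irreducible components of $\cE(\g,e)$. Its deepest input is Topley's theorem \cite[Theorem~1.1]{To}, which rests on Dirac reduction of shifted Yangians, reduction modulo $p$ and a local analytic argument. It also needs Im Hof's work on sheets \cite{Im}, the study of centralizers in \cite{PT}, and a case analysis of the Kempken--Spaltenstein algorithm. We use none of these. Apart from textbook material, we quote only the description of $\gr U(\g,e)$ and two results of Losev, on the existence and on the parabolic induction of one-dimensional representations. These are stated in \S\ref{ss:W}, and they underlie \cite{GTW} as well.

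We now outline the argument. Let $e$ have $n$ Jordan blocks. The Slodowy slice at $e$ carries an $n\times n$ polynomial matrix $L(u)$, whose coefficients generate the coordinate ring of the slice. Once the Poisson bracket is set to zero, any combination $LA+A'L$ with the appropriate symmetry and of small degree must vanish (Lemma~\ref{L:key}). We cut $\cE(\g,e)$ into strata according to which of certain functions $\Theta_i$ vanish. In the associated graded ring of a stratum, a few choices of $A$ show that $L$ is block diagonal, with blocks of size at most two. This bounds the number of generators of the coordinate ring of the stratum (Proposition~\ref{P:strata}). Finally, the closure of the stratum contains a family of induced representations whose dimension attains the bound, so the two coincide.

Several ideas here are borrowed. Comparing a number of generators with the dimension of an induced family is the method of \cite{PrCQ,PT}, and the use of central characters to tell such families apart is taken from \cite{GTW}. The operation on partitions in \S\ref{S:comb} is a reformulation of the type 2 step in the algorithm of \cite{PT}. The matrix $L(u)$ is a commutative quasideterminant in the spirit of the Lax operators of De Sole, Kac and Valeri \cite{DKV}. Relations of the kind found in Lemma~\ref{L:rows} were derived in \cite{To} from a Yangian-type presentation. The simplification comes from obtaining them through Lemma~\ref{L:key}, and from working on one stratum at a time, where the symbols of the $\Theta_i$ can be cancelled. In particular, we never need to know that an abelian quotient is reduced.

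After fixing notation in \S\ref{S:prelim}, we deal with the combinatorics in \S\ref{S:comb}. In \S\ref{S:W} we reduce Theorem~\ref{T:main} to a statement about $\cE(\g,e)$, construct $L(u)$ and settle type {\sf A}. The remaining types are treated in \S\ref{S:proof}.

\section{Classical Lie algebras, nilpotent orbits and induction}\label{S:prelim}

\subsection{Notation}
Only the Lie algebra of $G$ matters, so we take $\g$ to be $\sl(V)$, $\so(V)$ or $\sp(V)$, with $\dim V=N$. We identify $\g$ with $\g^*$ by the trace form $(\cdot\,,\cdot)$. In the last two cases the form on $V$ satisfies $\langle v,w\rangle=\epsilon\langle w,v\rangle$ with $\epsilon=\pm1$. An integer $k$ is then called {\em good} if $(-1)^k=-\epsilon$, and {\em bad} otherwise. The Jordan types of nilpotent elements of $\g$ are the {\em $\epsilon$-partitions} of $N$, meaning those in which each positive bad part has even multiplicity.

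Throughout, $\O\sub\g$ is a nilpotent orbit of Jordan type $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ with $\lambda_n>0$. Partitions are extended by zeros when convenient.

\subsection{Induction of orbits and of ideals}
An {\em induction datum} for $\O$ is a Levi subalgebra $\g_0$ together with a nilpotent orbit $\O_0\sub\g_0$ whose Lusztig--Spaltenstein induction $\Ind_{\g_0}^\g(\O_0)$ is $\O$. We allow $\g_0=\g$. The datum is {\em rigid} if $\O_0$ is not induced from a proper Levi subalgebra of $\g_0$. We need the following facts, due to Kraft, Kempken and Spaltenstein; see \cite[\S\S7.1--7.3]{CM}.
\begin{enumerate}
\item[(N1)] If $\g=\sl(V)$, then $\O$ is induced from the zero orbit of the Levi subalgebra whose block sizes are the $\lambda_1$ column lengths of $\lambda$.
\item[(N2)] Let $\g$ be orthogonal or symplectic, and let $\g_0=\prod_j\gl_j^{\,m_j}\times\g'$, with $\g'$ orthogonal or symplectic accordingly. Let $\O'\sub\g'$ have Jordan type $\nu$, and put $\mu_i=\nu_i+2\sum_{j\ge i}m_j$. Then the Jordan type of $\Ind_{\g_0}^\g(\{0\}\times\O')$ is the largest $\epsilon$-partition dominated by $\mu$.
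\item[(N3)] If $\nu_i-\nu_{i+1}\le1$ for all $i$, and no positive good part of $\nu$ has multiplicity exactly two, then $\O'$ is rigid.
\end{enumerate}

If $\p$ is a parabolic subalgebra with Levi factor $\g_0$, and $I_0$ is the annihilator of a $U(\g_0)$-module $E$, then $\Ind_\p^\g(I_0)$ denotes the annihilator of $U(\g)\otimes_{U(\p)}E$. It does not depend on the choice of $E$.

\section{On rigid induction data for orthogonal and symplectic Lie algebras}\label{S:comb}

In this section $\g$ is $\so(V)$ or $\sp(V)$. Put
$$
\Delta=\{i\mid 1\le i<n,\ \lambda_i\text{ and }\lambda_{i+1}\text{ are good}\}.
$$
Let $S\sub\Delta$ contain no two consecutive integers. Define $\mu^S$ by replacing $(\lambda_i,\lambda_{i+1})$ with $(\lambda_i+1,\lambda_{i+1}-1)$ for each $i\in S$; note that the altered entries become bad. We call $S$ {\em admissible} if moreover $\mu^S$ is weakly decreasing, and then set
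$$
g_j(S)=\mu^S_j-\mu^S_{j+1},\qquad m_j(S)=\lfloor g_j(S)/2\rfloor,\qquad d(S)=\sum_{j=1}^n m_j(S).
$$
An index $a$ with $1\le a<n$ is {\em free} for $S$ if $\mu^S_a$ and $\mu^S_{a+1}$ are good, $\mu^S_{a+2}$ is bad, and either $a=1$ or $\mu^S_{a-1}$ is bad. An admissible set without free indices is {\em saturated}.

\begin{lemma}\label{L:data}
Let $S$ be admissible.
\begin{enumerate}
\item[(a)] If $a$ is free for $S$, then $a\notin S$, the set $S\cup\{a\}$ is admissible, and $d(S\cup\{a\})=d(S)+1$.
\item[(b)] If $S$ is saturated, then $\O$ has a rigid induction datum with Levi subalgebra $\g_S=\prod_j\gl_j^{\,m_j(S)}\times\g'$. The centre $\z_S$ of $\g_S$ has dimension $d(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu^S$.

(a) The good entries $\mu_a,\mu_{a+1}$ are unaltered, so $a\in\Delta$ and $a-1,a,a+1\notin S$. Adjoining $a$ raises $g_a$ by $2$. It lowers each of the odd numbers $g_{a+1}$ and (if $a>1$) $g_{a-1}$ by $1$.

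(b) Put $\nu_i=\mu_i-2\sum_{j\ge i}m_j(S)$. Then $\nu_i\equiv\mu_i\pmod 2$ and $\nu_i-\nu_{i+1}\in\{0,1\}$. The indices $i\le n$ with $\mu_i$ bad fall into pairs of consecutive integers, and $\nu$ is constant on each pair. So $\nu$ is an $\epsilon$-partition. A positive good part of $\nu$ of multiplicity two would give a free index. Hence $\nu$ is rigid by (N3). Also $\nu\ne(1,1)$ in the orthogonal case, so $\g'\ne\so_2$ and $\dim\z_S=d(S)$.

The partial sums of $\mu$ exceed those of $\lambda$ by $1$ at the positions in $S$, and agree with them elsewhere. So each partition between $\lambda$ and $\mu$ in the dominance order is $\mu^T$ for some $T\sub S$. If $i\in T$, then $\mu^T_i>\mu^T_{i+1}$ and an odd number of $\mu^T_1,\dots,\mu^T_i$ are bad, so $\mu^T$ is not an $\epsilon$-partition. By (N2) the induced orbit therefore has Jordan type $\lambda$. If two orbits have this type, we conjugate the datum by an element of $\mathrm O(V)$, if necessary, to obtain $\O$.
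\end{proof}

\begin{exa}
For $\lambda=(6,4,2)$ in $\sp_{12}$, the admissible sets are $\varnothing$, $\{1\}$ and $\{2\}$, with $\mu^S$ equal to $(6,4,2)$, $(7,3,2)$ and $(6,5,1)$. All three are saturated, and $d(S)$ is $3$, $3$ and $2$. For $\lambda=(2,2,1,1)$ in $\sp_6$, the index $1$ is free for $\varnothing$, and $\{1\}$ is the only saturated set.
\end{exa}

The next lemma takes the place of \cite[Theorem~3.1]{GTW}.

\begin{lemma}\label{L:compare}
Let $S$ be saturated and $T$ admissible. If $\sum_{j\le k}j\,m_j(S)\le\sum_{j\le k}j\,m_j(T)$ for every $k$, then $S=T$.
\end{lemma}

\begin{proof}
Let $c$ be the indicator function of $T$ minus that of $S$, and put $\delta_j=m_j(T)-m_j(S)$. Then
$$
g_j(T)-g_j(S)=2c_j-c_{j-1}-c_{j+1}.
$$
Suppose that $a$ is least with $c_a\ne0$. Then $\delta_j=0$ for $j<a-1$.

{\em Case $a\in S$.} Here $c_{a+1}\ge0$, so $\delta_a\le-1$. Also $\delta_{a-1}\le1$ if $a>1$. Thus $\sum_{j\le a}j\delta_j<0$, a contradiction.

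{\em Case $a\in T$.} Here $a-1\notin S$, and $c_{a+1}=-s$, where $s=1$ if $a+1\in S$ and $s=0$ otherwise. If $a>1$ then $g_{a-1}(T)=g_{a-1}(S)-1$, so the hypothesis for $k=a-1$ forces $g_{a-1}(S)$ to be odd and $\delta_{a-1}=0$.

We claim that $g_{a+1}(S)$ is even and $a+2\notin S$. This is clear if $s=1$. If $s=0$, then $\mu^S_a$ and $\mu^S_{a+1}$ are good, and $\mu^S_{a-1}$ is bad unless $a=1$. As $a$ is not free, $\mu^S_{a+2}$ is good, and the claim follows.

In passing from $S$ to $T$, the number $g_a$ rises by $2+s$, while the even number $g_{a+1}$ falls by at least $1+2s$. Hence $\delta_a\le1+s$ and $\delta_{a+1}\le-(1+s)$. Thus $\sum_{j\le a+1}j\delta_j<0$, again a contradiction.
\end{proof}

\section{Finite $W$-algebras and a matrix on the Slodowy slice}\label{S:W}

\subsection{One-dimensional representations}\label{ss:W}
Fix $e\in\O$ and an $\sl_2$-triple $(e,h,f)$, and let $\cP=\C[e+\g^f]$. We regard $\cE=\cE(\g,e)$ as the affine variety of homomorphisms $\eta:U(\g,e)\to\C$. Let $\cQ$ be the generalised Gelfand--Graev module. The Losev--Premet ideal $\cI(\eta)$ is the annihilator in $U(\g)$ of $\cQ\otimes_{U(\g,e)}\C_\eta$, and it has associated variety $\cVA(\cI(\eta))=\overline\O$ by \cite[Theorem~1.2.2]{LoQS}. The centre $Z(\g)$ of $U(\g)$ maps to $U(\g,e)$, and acts on this module through $\eta$. We use three further results.

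\begin{enumerate}
\item[(W1)] (\cite{PrST}, \cite[\S\S3--4]{GG}) The Kazhdan filtration $F$ of $U(\g,e)$ satisfies $[F_k,F_l]\sub F_{k+l-2}$, and $\gr U(\g,e)\cong\cP$ as graded Poisson algebras. The linear functions on the $(-k)$-eigenspace of $\ad h$ in $\g^f$ have degree $k+2$. The symplectic leaves of $e+\g^f$ are the components of its intersections with adjoint orbits, with the restricted Kirillov--Kostant form. Automorphisms of $\g$ fixing $e,h,f$ act on $U(\g,e)$, compatibly with this isomorphism. With degrees doubled, $Z(\g)\to U(\g,e)$ has as its associated graded map the restriction $\C[\g]^G\to\cP$.
\item[(W2)] (\cite[Theorem~1.2.3(1)]{LoQS}) Every finite $W$-algebra of a classical Lie algebra has a one-dimensional representation.
\item[(W3)] (\cite[Theorem~1.2.1, Corollary~6.4.2, Theorem~6.5.2]{LoPI}) Let $(\g_0,\O_0)$ be an induction datum for $\O$, let $e_0\in\O_0$, and let $\p$ be a parabolic subalgebra with Levi factor $\g_0$. There is a finite morphism $\Phi:\cE(\g_0,e_0)\to\cE$ with $\cI(\Phi(\eta))=\Ind_\p^\g(\cI(\eta))$ for all $\eta$.
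\end{enumerate}

By (W3), Theorem~\ref{T:main} is a consequence of the following statement. For each datum, the parabolic subalgebra may be chosen arbitrarily.

\begin{theorem}\label{T:comp}
Each irreducible component of $\cE$ is an affine space, and lies in the image of the morphism $\Phi$ attached to some rigid induction datum for $\O$.
\end{theorem}

Our lower bounds come from twisting by characters.

\begin{lemma}\label{L:family}
In the setting of {\rm(W3)}, let $\z$ be the centre of $\g_0$. The image of $\Phi$ contains a closed irreducible subset $Y$ of $\cE$ of dimension $\dim\z$ with the following property: if $z\in Z(\g)$ vanishes on $Y$, then its symbol $\gr z\in\C[\g]^G$ vanishes on $\z$.
\end{lemma}

\begin{proof}
We have $U(\g_0,e_0)=S(\z)\otimes U([\g_0,\g_0],e_0)$. By (W2), applied to each simple factor of $[\g_0,\g_0]$, the second tensor factor has a character $\eta_0$. Put $Y=\Phi(\z^*\times\{\eta_0\})$. This is closed and irreducible of dimension $\dim\z$, as $\Phi$ is finite.

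Choose a Cartan subalgebra $\t\sub\g_0$ and a Borel subalgebra between $\t$ and $\p$. By Duflo's theorem, $\cI(0,\eta_0)$ is the annihilator of a highest weight $\g_0$-module, of highest weight $\xi$ say. Twisting by $\zeta\in\z^*$ and inducing, we see that $\cI(\Phi(\zeta,\eta_0))$ annihilates a $\g$-module of highest weight $\xi+\zeta$. So if $z$ vanishes on $Y$, then its Harish-Chandra projection vanishes on $\xi+\z^*$. The top degree part of this projection is $(\gr z)|_\t$, which therefore vanishes on $\z$.
\end{proof}

Our upper bounds come from associated graded rings. For nonempty $X\sub\cE$, let $\cA_X=\C[\overline X]$ be the image of $U(\g,e)$ in the ring of functions on $X$, with the quotient filtration. By (W1), $\gr\cA_X$ is a nonzero graded quotient of $\cP$ in which all Poisson brackets vanish. We call any such quotient of $\cP$ {\em abelian}. Lifts of homogeneous generators of $\gr\cA_X$ generate $\cA_X$.

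\subsection{The matrix $L(u)$}
Let $x=e+y\in\g\otimes\cP$ be the generic point of the slice, and let $u$ be an indeterminate of degree $2$. For a finite dimensional $\g$-module $M$, write $M^e$ and $M^f$ for the kernels of $e$ and $f$, and decompose
$$
u-x=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:(fM\oplus M^e)\otimes\cP[u]\longrightarrow(eM\oplus M^f)\otimes\cP[u].
$$
The bijection $e:fM\to eM$ raises $h$-weights by $2$, whereas $u-y$ does not raise them. So $\alpha$ has constant determinant, and is inverted by a terminating geometric series. Put $\Lambda_M(u)=\delta-\gamma\alpha^{-1}\beta$. Equivalently, for $v\in M^e$,
\begin{equation}\label{e:hat}
\Lambda_M(u)v=(u-x)\hat v,
\end{equation}
where $\hat v$ is the unique element of $v+fM\otimes\cP[u]$ for which the right side lies in $M^f\otimes\cP[u]$. Row and column operations turn $u-x$ into $\alpha\oplus\Lambda_M(u)$. Hence, over any $\cP$-algebra $R$,
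\begin{equation}\label{e:coker}
\operatorname{coker}\Lambda_M(u)\cong M\otimes R,\quad\text{with $u$ acting as $x$.}
\end{equation}

Take first $M=\g$ and $u=0$, and view $a,b\in\g^e$ as functions on the slice. The vector $[x,\hat a]\in\g^f$ is tangent to the leaf through $x$, and $\hat a-a$ is orthogonal to $\g^f$. So (W1) gives Dirac's formula
$$
\{a,b\}=(x,[\hat a,\hat b])=-(\Lambda_\g(0)a,b).
$$
Thus $\Lambda_\g(0)$ vanishes over an abelian quotient $R$ of $\cP$, and \eqref{e:coker} shows that
\begin{equation}\label{e:free}
\text{the cokernel of $\ad x$ on $\g\otimes R$ is a free $R$-module.}
\end{equation}

Now take $M=V$. Decompose $V=V_1\oplus\dots\oplus V_n$ into simple $\sl_2$-modules with $\dim V_i=\lambda_i$, and choose $0\ne w_i\in V_i^f$. In type {\sf A} put $i'=i$. In the other types put $i'=i$ if $\lambda_i$ is good, and group the remaining indices into consecutive pairs $\{i,i'\}$ with $\lambda_i=\lambda_{i'}$. In those types we arrange that $\langle V_i,V_j\rangle=0$ for $j\ne i'$, and that $\langle w_i,e^{\lambda_i-1}w_{i'}\rangle=1$ for $i\le i'$.

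Let $\kappa_j=1$ if $j\le j'$ and $\kappa_j=-1$ otherwise, and put $v_j=\kappa_je^{\lambda_j-1}w_{j'}$. These vectors form a basis of $V^e$, and outside type {\sf A} we have $\langle w_i,v_j\rangle=\delta_{ij}$. Define $L=L(u)\in\Mat_n(\cP[u])$ by
$$
\Lambda_V(u)v_j=\sum_iL_{ij}w_i.
$$
At the point $e$ we have $\hat v_j=\kappa_j\sum_{k=0}^{\lambda_j-1}u^{\lambda_j-1-k}e^kw_{j'}$. So $L$ specialises there to
$$
L^0=\sum_j\kappa_ju^{\lambda_j}E_{j'j},
$$
where the $E_{ij}$ are the matrix units. We call a polynomial matrix $B$ {\em small} if $\deg_uB_{ij}<\min(\lambda_i,\lambda_j)$ for all $i,j$, and we write $B^*(u)=B(-u)^{\mathrm t}$.

\begin{lemma}\label{L:L}
The matrix $L$ has the following properties.
\begin{enumerate}
\item[(a)] $L_{ij}$ is homogeneous of degree $\lambda_i+\lambda_j$, and $L-L^0$ is small.
\item[(b)] The coefficients of the entries of $L$ generate $\cP$, and $\det L=\det(u-x)$.
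\item[(c)] Outside type {\sf A} we have $L^*=-\epsilon L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Grade $V$ by $h$-weights. Then $u-x$ is homogeneous of degree $2$, and $v_j$ and $w_i$ have degrees $\lambda_j-1$ and $1-\lambda_i$. This gives the first claim. The $h$-weights of $\Hom(V_l,V_k)^f$ are at most $-|\lambda_k-\lambda_l|$, so the entries of $y$ in $\Hom(V_l,V_k)$ have degree at least $|\lambda_k-\lambda_l|+2$. Now $L-L^0$ expands into products in which $y$ occurs, and all other factors preserve each $V_k$. By the triangle inequality, the nonzero coefficients of $(L-L^0)_{ij}$ have degree at least $|\lambda_i-\lambda_j|+2$. By homogeneity this says that $L-L^0$ is small.

(b) If the coefficients do not generate $\cP$, then by the graded Nakayama lemma there is $0\ne y_0\in\g^f$ such that $L$ specialises to $L^0$ at the $\C[t]/(t^2)$-point $e+ty_0$. By \eqref{e:coker}, the endomorphisms $e+ty_0$ and $e$ of $V\otimes\C[t]/(t^2)$ are then conjugate. Thus $y_0\in[e,\gl(V)]\cap\gl(V)^f=0$, which is absurd. The two determinants agree up to a constant factor, and both are $u^N$ at $e$.

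(c) Since $w_i$ is orthogonal to $fV$, equation \eqref{e:hat} shows that $L$ is inverse, over $\cP((u^{-1}))$, to the matrix $K$ with entries $\langle w_i,(u-x)^{-1}w_j\rangle$. As $x$ is skew-adjoint, $K^*=-\epsilon K$.
\end{proof}

The next lemma is the source of all the relations that we need.

\begin{lemma}\label{L:key}
Let $R$ be an abelian quotient of $\cP$, and let $B=LA+A'L$ with $A,A'\in\Mat_n(R[u])$. Outside type {\sf A}, assume that $A'=A^*$. If $B$ is small, then $B=0$.
\end{lemma}

\begin{proof}
Write $\Mat=\Mat_n(R[u])$ and $C=\Mat/(L\Mat+\Mat L)$. We grade $C$ by giving $E_{ij}$ degree $-\lambda_i-\lambda_j$.

Suppose that $\g$ is not of type {\sf A}. By \eqref{e:coker}, the map $u^kv^lE_{ij}\mapsto x^kw_i\otimes x^lw_j$ identifies $V\otimes V\otimes R$ with the quotient of $\Mat_n(R[u,v])$ by the right multiples of $L(u)$ and the left multiples of $L(v)^{\mathrm t}$. Here $x$ acts as $u+v$. Putting $v=-u$ and using Lemma~\ref{L:L}(c), we find that the cokernel of $x$ is $C$, and that the flip of $V\otimes V$ induces $*$ on it. The $(-\epsilon)$-eigenspace of the flip is the adjoint module $\g$. So the $(-\epsilon)$-eigenspace $C'$ of $*$ on $C$ is free over $R$, by \eqref{e:free}. Let $\cB$ be the free $R$-module of small matrices in the $(-\epsilon)$-eigenspace of $*$.

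In type {\sf A} we use $V\otimes V^*=\g\oplus\C$ instead. The second tensor factor is presented by $L(-v)^{\mathrm t}$, so the same calculation shows that $C'=C$ is free. Here let $\cB$ consist of all small matrices.

In both cases $B$ lies in the kernel of the graded map $\cB\to C'$. Modulo the augmentation ideal of $R$, the matrix $L$ becomes $L^0$. The right and left multiples of $L^0$ span the matrices whose $(i,j)$ entry is divisible by $u^{\min(\lambda_i,\lambda_j)}$ for all $i,j$. So $\cB\to C'$ is bijective modulo this ideal. By the graded Nakayama lemma it is a surjection between free modules of the same finite rank, and hence is bijective.
\end{proof}

\subsection{Type {\sf A}}
This case goes back to Premet \cite{PrCQ}. We include a proof, since it is a model for \S\ref{S:proof}.

\begin{proof}[Proof of Theorem~\ref{T:comp} for $\g=\sl(V)$]
We work over $R=\gr\cA_\cE$. The matrices $LE_{jj}-E_{jj}L$ are small, so $L$ is diagonal by Lemma~\ref{L:key}. For $j<n$, let $Q_j$ be the quotient on dividing $L_{jj}$ by $L_{j+1,j+1}$, and put $Q_n=L_{nn}$. Then $LE_{j,j+1}-Q_jE_{j,j+1}L$ is small, so the division is exact. Thus $R$ is generated by the $\lambda_1$ non-leading coefficients of the monic polynomials $Q_j$. One of these is redundant, because $\prod_jQ_j^{\,j}=\det(u-x)$ and $x$ has trace zero.

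Hence $\cE$ is a closed subvariety of an affine space of dimension $\lambda_1-1$. By (N1) and Lemma~\ref{L:family}, it contains a closed subset $Y$ of that dimension, lying in the image of $\Phi$ for a rigid datum. So $Y=\cE$ is the whole affine space.
\end{proof}

\section{Proof of Theorem~\ref{T:comp}}\label{S:proof}

From now on $\g$ is $\so(V)$ or $\sp(V)$. Given a matrix $A$, we always write $B=LA+A^*L$. As $B^*=-\epsilon B$, smallness need only be checked on and above the diagonal.

\subsection{Row and column operations}
For $i\in\Delta$, let $\theta_i\in\cP$ be the coefficient of $u^{\lambda_{i+1}-1}$ in $L_{i,i+1}$. We say that $L$ {\em splits after} $r$ if $L_{kl}=0$ whenever $k\le r<l$. In that case $L_{lk}=0$ as well.

\begin{lemma}\label{L:rows}
The following hold over any abelian quotient $R$ of $\cP$.
\begin{enumerate}
\item[(a)] If $i'=i+1$, then the rows and columns $i,i+1$ of $L$ vanish outside the diagonal block on $\{i,i+1\}$. This block is $P\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, with $P$ monic of degree $\lambda_i$.
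\item[(b)] Suppose that $r=i+1\ge2$, that $r'=r$, and that $L$ splits after $r$. Then $L_{kr}=0$ for $k<i$. If $i\in\Delta$, then moreover
$$
uL_{ir}=-uL_{ri}=\theta_iL_{rr},\qquad L_{rr}\text{ divides }L_{ii},\qquad\theta_iL_{ki}=0\ \text{ for }k<i.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $A=E_{ii}-E_{i'i'}$. Then $B_{kl}=(A_{kk}+A_{ll})L_{kl}$, and the contribution of $L^0$ is zero. So $B$ is small, and Lemma~\ref{L:key} shows that only $L_{ii'}$ and $L_{i'i}$ survive in these rows and columns. Next take $A=E_{i'i}$. Then $B=(L_{ii'}+L_{i'i})E_{ii}$, which is small and so zero.

(b) Put $D=L_{rr}$. This is monic of degree $\lambda_r$, and $D(-u)=-\epsilon D(u)$. Given $j\le r$ and $c\in\{1,u\}$, let $q_k$ be the quotient on dividing $cL_{kj}$ by $D$, and take
$$
A=c\,E_{jr}-\sum_{k<r}q_k(-u)E_{rk}.
$$
Then $B$ is supported in the top left $r\times r$ block, and for $k,l<r$ we have
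$$
B_{kr}=cL_{kj}-q_kD,\qquad B_{rr}=c(u)L_{rj}+c(-u)L_{jr},\qquad B_{kl}=-q_l(-u)L_{kr}-q_k(u)L_{rl}.
$$
By construction $\deg_uB_{kr}<\lambda_r$.

First take $j=r$ and $c=u$. Then $q_k$ is the coefficient $t_k$ of $u^{\lambda_r-1}$ in $L_{kr}$. We have $B_{rr}=0$ and $\deg_uB_{kl}<\lambda_r$, so $B$ is small, and hence zero. Together with $L^*=-\epsilon L$ this gives
\begin{equation}\label{e:lastcol}
uL_{kr}=-uL_{rk}=t_kD\qquad(k<r).
\end{equation}

Now take $j=i'$ and $c=1$. Then $q_i$ has leading term $\pm u^{\lambda_i-\lambda_r}$, and $q_k$ has smaller degree for $k<i$. By \eqref{e:lastcol} we have $B_{rr}=0$. Also $\deg_uB_{kl}<\lambda_i\le\min(\lambda_k,\lambda_l)$. So again $B=0$. Using \eqref{e:lastcol} and cancelling $D$, we obtain
$$
L_{ki'}=q_kD,\qquad t_l\,q_k(u)=t_k\,q_l(-u)\qquad(k,l<r).
$$
Take $l=i$ and $k<i$. The coefficient of $u^{\lambda_i-\lambda_r}$ in the second identity gives $t_k=0$, so $L_{kr}=0$. It follows that $t_iq_k=0$, and so $t_iL_{ki'}=0$. When $i\in\Delta$ we have $i'=i$ and $t_i=\theta_i$, so all the claims are proved.
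\end{proof}

\subsection{The strata}
For $i\in\Delta$, let $\sigma_i$ be the isometry of $V$ that is $-1$ on $V_1\oplus\dots\oplus V_i$ and $1$ on the other summands. These commuting involutions fix $e,h,f$, so they act on $\cP$ and on $U(\g,e)$. The involution $\sigma_i$ negates $L_{kl}$ if exactly one of $k,l$ is at most $i$, and fixes it otherwise. In particular, $\sigma_i$ negates $\theta_i$ and fixes $\theta_j$ for $j\ne i$. Choose lifts $\Theta_i\in F_{\deg\theta_i}U(\g,e)$ of the $\theta_i$ that transform in the same way.

Then $\cE$ is the disjoint union of the sets
$$
\cE_S=\{\eta\in\cE\mid\text{for }i\in\Delta,\ \eta(\Theta_i)\ne0\Leftrightarrow i\in S\}\qquad(S\sub\Delta),
$$
each of which is stable under all $\sigma_i$. When $\cE_S\ne\varnothing$, we write $\cA_S=\cA_{\cE_S}$ and $R_S=\gr\cA_S$.

\begin{prop}\label{P:strata}
Suppose that $\cE_S\ne\varnothing$. Then $S$ is admissible, and there are monic polynomials $Q_1,\dots,Q_n\in R_S[u]$, each even or odd in $u$, with the following properties.
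\begin{enumerate}
\item[(a)] $\deg_uQ_j=g_j(S)$ and $\det(u-x)=\prod_jQ_j^{\,j}$.
\item[(b)] $Q_i(0)=\theta_i^2$ for $i\in S$, and $R_S$ is generated by these $\theta_i$ and the coefficients of the $Q_j$.
\end{enumerate}
Moreover, $\cA_S$ has a set of $d(S)$ generators that includes the $\Theta_i$ with $i\in S$.
\end{prop}

\begin{proof}
Write $\cA=\cA_S$ and $R=R_S$. Note that $\theta_i=0$ in $R$ for $i\in\Delta\setminus S$.

\smallskip\noindent
{\em Step 1: block form.} We claim that $L$ is block diagonal over $R$, with blocks of the forms
$$
\begin{pmatrix}P_i\end{pmatrix},\qquad
P_{i+1}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ \ (i'=i+1),\qquad
P_{i+1}\begin{pmatrix}uq&\theta_i\\-\theta_i&u\end{pmatrix}\ \ (i\in S)
$$
on the index sets $\{i\}$, $\{i,i+1\}$ and $\{i,i+1\}$ respectively. Here the $P$'s and $q$ are monic. We also claim that, for each block of the third form,
\begin{equation}\label{e:cancel}
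\theta_ia=0\ \text{ and }\ \sigma_i(a)=a\quad\Longrightarrow\quad a=0\qquad(a\in R).
\end{equation}

We split the blocks off starting from the bottom. Suppose that $L$ splits after $r$, as it does for $r=n$. If $r'\ne r$, then $r'=r-1$, and Lemma~\ref{L:rows}(a) gives a block of the second form. If $r=1$, there is nothing to prove. So let $r=r'=i+1\ge2$. If $i\notin S$, then $L_{kr}=0$ for all $k<r$ by Lemma~\ref{L:rows}, and we get a block of the first form.

Suppose that $i\in S$, and write $R^\pm$ and $\cA^\pm$ for the eigenspaces of $\sigma_i$. By Lemma~\ref{L:rows}(b), the only entries of $L$ negated by $\sigma_i$ that can be nonzero are $L_{ir}$ and $L_{ri}$, and their coefficients lie in $\theta_iR^+$. Hence $R^-=\theta_iR^+$ by Lemma~\ref{L:L}(b). On the other hand, $\Theta_i$ vanishes nowhere on $\cE_S$, so multiplication by it is injective on $\cA$. With $s=\deg\theta_i$, we obtain for every $k$
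$$
\dim R^+_{\le k}=\dim F_k\cA^+\le\dim F_{k+s}\cA^-=\dim R^-_{\le k+s}=\dim\theta_iR^+_{\le k}.
$$
This proves \eqref{e:cancel}. Cancelling $\theta_i$ in Lemma~\ref{L:rows}(b) now gives $L_{ki}=0$ for $k<i$, and $L_{rr}(0)=0$. Writing $L_{rr}=uP_{i+1}$ and $L_{ii}=qL_{rr}$, we get a block of the third form. Both claims follow.

If $L$ splits after some $i\in\Delta$, then $\sigma_i$ acts trivially on $R$, and hence on $\cA$. This forces $\Theta_i=0$ in $\cA$, so $i\notin S$. Thus every $i\in S$ gives a block of the third form. In particular, $S$ contains no two consecutive integers.

Put $P_i=P_{i+1}$ for a block of the second form, and $P_i=(u^2q+\theta_i^2)P_{i+1}$ for a block of the third form. Then each $P_j$ is homogeneous, monic of degree $\mu^S_j$ in $u$, and fixed by all $\sigma_i$. It is even or odd, because $L^*=-\epsilon L$. Also $\det L=\prod_jP_j$.

\smallskip\noindent
{\em Step 2: $P_{j+1}$ divides $P_j$.} This is clear within a block. So let $L'$ be a block ending at $j$, and let $L''$ be the next block, with index sets $J'$ and $J''$. Let $X$ be a constant $J'\times J''$ matrix, and let $H$ be the polynomial part of $L'X(L'')^{-1}$, computed over $R((u^{-1}))$. Take $A$ to have the block $X$ in position $(J',J'')$, the block $-H^*$ in position $(J'',J')$, and zeros elsewhere. The only nonzero block of $B$ on or above the diagonal is
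$$
L'X-HL''=\big(L'X(L'')^{-1}-H\big)L'',
$$
whose column $l$ has degree less than $\lambda_l$. So $B$ is small, and $L'X(L'')^{-1}$ is polynomial. Letting $X$ be a matrix unit, we see that any entry of $L'$ times any entry of $(L'')^{-1}$ is a polynomial.

Now $L'$ has an entry $\tau'P_j$, where $\tau'=\theta_{j-1}$ if $j-1\in S$ and $\tau'=1$ otherwise. Similarly $(L'')^{-1}$ has an entry $\tau''/P_{j+1}$, where $\tau''=\theta_{j+1}$ if $j+1\in S$ and $\tau''=1$ otherwise. So $\tau'\tau''$ annihilates the remainder on dividing $P_j$ by $P_{j+1}$. This remainder is fixed by all $\sigma_i$, and $\tau''$ is fixed by $\sigma_{j-1}$ when $j-1\in S$. By \eqref{e:cancel} we may cancel first $\tau'$ and then $\tau''$, so the remainder is zero.

\smallskip\noindent
{\em Step 3: generators.} By Step 2, $\mu^S$ is weakly decreasing, so $S$ is admissible. Put $Q_j=P_j/P_{j+1}$, with $P_{n+1}=1$. For $i\in S$ we have $Q_i=u^2q+\theta_i^2$. Now (a) and (b) follow from Lemma~\ref{L:L}(b) and the form of the blocks. By parity, $Q_j$ is determined by $m_j(S)$ of its coefficients, and these are homogeneous. Replacing $Q_i(0)$ by $\theta_i$ for $i\in S$ gives $d(S)$ homogeneous generators of $R$, which we lift to $\cA$.
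\end{proof}

\subsection{The induced families}
For saturated $S$, let $Y_S\sub\cE$ be the family given by Lemma~\ref{L:family} for the rigid datum of Lemma~\ref{L:data}(b). It is closed and irreducible of dimension $d(S)$.

\begin{prop}\label{P:match}
If $S$ is saturated and $Y_S\sub\overline{\cE_T}$, then $T=S$.
\end{prop}

\begin{proof}
The set $\cE_T$ is nonempty, so Proposition~\ref{P:strata} applies to $T$. The coefficients of a monic factor of $\det(u-x)$ are integral over $\C[\g]^G$, so $R_T$ is a finite $\C[\g]^G$-module. Thus the filtration on $\cA_T$ is a good filtration of a $Z(\g)$-module. The associated variety of this module is the image of $\Spec R_T$ in $\Spec\C[\g]^G$.

Let $J$ be the kernel of $Z(\g)\to\cA_T$. The associated variety of the submodule $Z(\g)/J$ is the zero set of $\gr J$, and it is contained in that of $\cA_T$. Since $J$ vanishes on $Y_S$, Lemma~\ref{L:family} shows that $\gr J$ vanishes on $\z_S$. Hence every $z\in\z_S$ has the same characteristic polynomial as some closed point of $\Spec R_T$. Evaluating at this point gives
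$$
\det(u-z)=\prod_j\bar Q_j^{\,j},
$$
where $\bar Q_j\in\C[u]$ is even or odd of degree $g_j(T)$. In particular, $\bar Q_j$ has at most $2m_j(T)$ nonzero roots, counted with multiplicity.

Choose $z$ generic, so that for each $j$ it has exactly $2m_j(S)$ distinct nonzero eigenvalues of multiplicity $j$. An eigenvalue of multiplicity at most $k$ is not a root of any $\bar Q_j$ with $j>k$. Counting such eigenvalues with multiplicity gives
$$
\sum_{j\le k}2j\,m_j(S)\le\sum_{j\le k}2j\,m_j(T).
$$
So $T=S$ by Lemma~\ref{L:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
We prove the following for each admissible $S$, by descending induction on $|S|$: the stratum $\cE_S$ is nonempty, the $d(S)$ generators in Proposition~\ref{P:strata} identify $\overline{\cE_S}$ with an affine space of dimension $d(S)$, and $\overline{\cE_S}\sub Y_{S'}$ for some saturated $S'$.

Suppose that $S$ is saturated. Being irreducible, $Y_S$ lies in the closure of some stratum. This stratum is $\cE_S$, by Proposition~\ref{P:match}. By Proposition~\ref{P:strata}, $\overline{\cE_S}$ is a closed subvariety of an affine space of dimension $d(S)=\dim Y_S$. So $Y_S=\overline{\cE_S}$ is this affine space.

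Otherwise choose a free index $a$, and put $S^+=S\cup\{a\}$. By Lemma~\ref{L:data}(a) and induction, $\overline{\cE_{S^+}}$ is an affine space of dimension $d(S)+1$ contained in some $Y_{S'}$. The $\Theta_i$ with $i\in S^+$ are among its coordinates, and the other $\Theta_i$ vanish on it. So a dense subset of the hyperplane $\Theta_a=0$ lies in $\cE_S$. This hyperplane has dimension $d(S)$. By Proposition~\ref{P:strata} it therefore equals $\overline{\cE_S}$, and the generators of $\cA_S$ are coordinates on it. This completes the induction.

Every irreducible component of $\cE$ is now $\overline{\cE_S}$ for some admissible $S$, so the theorem follows.
\end{proof}

\begin{rmk}
By Proposition~\ref{P:match} there are no inclusions between distinct $Y_S$. So the components of $\cE$ are exactly the affine spaces $Y_S$ with $S$ saturated.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{T:main}]
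Since $\cVA(I)=\overline\O$, we have $I=\cI(\eta)$ for some $\eta\in\cE(\g,e)$ with $e\in\O$. By Theorem~\ref{T:comp}, there are a rigid induction datum $(\g_0,\O_0)$ for $\O$ and a point $\eta'\in\cE(\g_0,e_0)$ with $\eta=\Phi(\eta')$. The Losev--Premet ideal $I_0=\cI(\eta')$ has associated variety $\overline{\O_0}$, and $I=\Ind_\p^\g(I_0)$ by (W3).
\end{proof}

\begin{thebibliography}{GTW2}

\bibitem[BG]{BG} J.~Brown and S.~M.~Goodwin, {\em On the variety of 1-dimensional representations of finite $W$-algebras in low rank}, arXiv:1708.08609.

\bibitem[CM]{CM} D.~H.~Collingwood and W.~M.~McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem[Co]{Co} N.~Conze, {\em Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes}, Bull. Soc. Math. France {\bf 102} (1974), 379--415.

\bibitem[DKV]{DKV} A.~De Sole, V.~G.~Kac and D.~Valeri, {\em A Lax type operator for quantum finite $W$-algebras}, Selecta Math. {\bf 24} (2018); arXiv:1707.03669.

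\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, {\em Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[GTW]{GTW} S.~M.~Goodwin, L.~Topley and M.~Westaway, {\em On induced completely prime primitive ideals in enveloping algebras of classical Lie algebras}, arXiv:2311.10603.

\bibitem[GTW2]{GTW2} S.~M.~Goodwin, L.~Topley and M.~Westaway, {\em Parabolic induction for modular finite $W$-algebras}, arXiv:2606.21280.

\bibitem[Im]{Im} A.~E.~Im Hof, {\em The sheets of a classical Lie algebra}, PhD thesis, Universit\"at Basel, 2005.

\bibitem[Lo1]{LoQS} I.~Losev, {\em Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. {\bf 23} (2010), 35--59.

\bibitem[Lo2]{LoPI} I.~Losev, {\em 1-dimensional representations and parabolic induction for $W$-algebras}, Adv. Math. {\bf 226} (2011), 4841--4883.

\bibitem[M\oe]{Moe} C.~M{\oe}glin, {\em Id\'eaux compl\`etement premiers de l'alg\`ebre enveloppante de $\gl_n(\C)$}, J. Algebra {\bf 106} (1987), 287--366.

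\bibitem[Pr1]{PrST} A.~Premet, {\em Special transverse slices and their enveloping algebras}, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem[Pr2]{PrCQ} A.~Premet, {\em Commutative quotients of finite $W$-algebras}, Adv. Math. {\bf 225} (2010), 269--306.

\bibitem[PT]{PT} A.~Premet and L.~Topley, {\em Derived subalgebras of centralisers and finite $W$-algebras}, Compos. Math. {\bf 150} (2014), 1485--1548.

\bibitem[To]{To} L.~Topley, {\em One dimensional representations of finite $W$-algebras, Dirac reduction and the orbit method}, Invent. Math. {\bf 234} (2023); arXiv:2102.00903.

\end{thebibliography}

\end{document}
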